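\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage[hidelinks]{hyperref}

\title[CR compactification of ALCH manifolds at every rate of decay]{CR compactification of asymptotically locally complex hyperbolic manifolds at every rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
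\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the boundaries at infinity of the complete almost Hermitian manifolds which have a convex core and whose curvature approaches that of the complex hyperbolic space at a rate $e^{-ar}$.
For every $a>0$, and with no assumption on the derivatives of the curvature or of the almost complex structure, the boundary is a smooth contact manifold with a compatible almost CR structure of Folland--Stein class $\Gamma^{2a}$.
This structure is integrable if $a>\frac12$.
It is spherical if $a>1$ and the manifold has real dimension at least $6$, or if $a>2$.
A converse holds for every $a>0$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The complex hyperbolic space, normalised to have holomorphic sectional curvature $-1$, can be realised as the unit ball of $\C^{n+1}$.
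Its metric records the CR geometry of the unit sphere: for a suitable defining function $\rho$, it is asymptotic to
\begin{equation}\label{eq:model}
\widehat g=\frac{d\rho\otimes d\rho}{\rho^2}+\frac{\eta\otimes\eta}{\rho^2}+\frac{\gamma}{\rho},
\end{equation}
where $\eta$ is a contact form and $\gamma$ is its Levi form.
One would like to recognise metrics with such an expansion from their curvature.
On an almost Hermitian manifold $(M,g,J)$, the curvature tensor $R$ can be compared with the tensor $R^0$ of constant holomorphic sectional curvature $-1$.
A.~Pinoy \cite{Pinoy23} constructed a compactification by a strictly pseudoconvex CR manifold of class $\mathcal C^1$ when $M$ has a convex core, called an essential subset, and the four tensors $R-R^0$, $\nabla J$, $\nabla R$ and $\nabla^2J$ are $\cO(e^{-ar})$ for some $a>1$, $r$ being the distance to the core.

We show that the decay of $R-R^0$ alone produces a boundary, for every $a>0$, and we find exactly which boundaries occur.
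Let $(\Sigma,H)$ be a compact cooriented contact manifold of dimension $2n+1$.
A complex structure $J_0$ on $H$ is \emph{compatible} if $d\eta(\cdot,J_0\cdot)$ is symmetric and positive definite on $H$ for a positive contact form $\eta$.
Its fundamental invariants are the Nijenhuis tensor $W_1$ and the Chern--Moser tensor $W_2$ if $n\geqslant2$, and the Cartan tensor $W_4$ if $n=1$; the index counts derivatives along $H$.
We write $\Gamma^s$ for the Folland--Stein class of functions having $s$ derivatives along $H$, in the sense of Zygmund when $s$ is an integer.

\begin{definition}\label{def:order}
A compatible structure $J_0$ \emph{has order $a$} if it is of class $\Gamma^{2a}$, its invariants $W_\ell$ with $\ell<2a$ vanish, and its invariant $W_\ell$ with $\ell=2a$, if there is one, is bounded.
\end{definition}

The invariants with $\ell<2a$ are continuous, and the one with $\ell=2a$ is a priori a distribution (Lemma \ref{lem:invariants}).

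\begin{mainthm}
Consider an almost Hermitian manifold $(M,g,J)$ of dimension $2n+2\geqslant4$ that is complete and non-compact and contains an essential subset $K$.
Put $r=d(K,\cdot)$, and suppose that
\[
\|R-R^0\|_g=\cO(e^{-ar})\quad\text{for some }a>0 .
\]
Then $M$ is the interior of a smooth compact manifold $\overline M$, whose boundary $\Sigma$ carries a smooth contact distribution $H$ and a compatible structure $J_0$ with the following properties.
\begin{enumerate}
\item The structure $J_0$ has order $a$.
In particular it is of class $\Gamma^{2a}$, and $(\Sigma,H,J_0)$ is an integrable, strictly pseudoconvex CR manifold if $a>\frac12$.
\item There are a collar $[0,\rho_0)\times\Sigma$, a contact form $\eta$ for $H$ of class $\Gamma^{2a}$, and a continuous form $\gamma\geqslant0$ of rank $2n$ equal to $d\eta(\cdot,J_0\cdot)$ on $H$, such that $\rho$ is comparable to $e^{-r}$ and
\begin{equation}\label{eq:expansion}
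g=\widehat g+\cO_g(\varepsilon),\qquad
\varepsilon=\begin{cases}
\rho^a&\text{if } 0<a<1,\ a\neq\frac12,\\
\rho^a|\ln\rho|&\text{if } a\in\{\frac12,1\},\\
\rho&\text{if } a>1.
\end{cases}
\end{equation}
\item If $a>1$ and $n\geqslant2$, or if $a>2$ and $n=1$, then $(\Sigma,H,J_0)$ is spherical: it is locally equivalent to the standard sphere by CR diffeomorphisms of class $\mathcal C^1$.
\item If $a>\frac12$ and moreover $\|\nabla J\|_g=\cO(e^{-ar})$, then $J$ has a continuous extension $\overline J$ to $\overline M$, with $H=T\Sigma\cap\overline JT\Sigma$ and $J_0=\overline J|_H$.
\end{enumerate}
\end{mainthm}

The next two results show that nothing more can be said about the boundary.
We call $\overline M$ a \emph{compactification} of $(M,g)$ if $g=\widehat g+\cO_g(\rho^b)$ in a collar, where $b>0$, the forms $\eta$ and $\gamma\geqslant0$ are continuous, $\eta$ vanishes nowhere, and $\gamma$ is positive definite on $\ker\eta$.

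\begin{thm}\label{thm:converse}
Let $a>0$, and let $\overline M$ be a compact manifold whose boundary carries a smooth contact distribution $H$ and a compatible structure $J_0$ of order $a$.
Suppose that some continuous almost complex structure on $\overline M$ equals $J_0$ on $H$ and sends an outward vector field to a positive transversal to $H$ in the boundary.
Then the interior of $\overline M$ carries a complete almost Hermitian structure $(g,J)$, with an essential subset, such that $R-R^0$, $\nabla J$ and all their covariant derivatives are $\cO(e^{-ar})$, and for which $\overline M$ is a compactification with boundary structure $(H,J_0)$.
\end{thm}

\begin{thm}\label{thm:unique}
The identity of $M$ extends to a homeomorphism between any two compactifications of $(M,g)$.
The boundary map is conformal: it matches the Lipschitz curves tangent to $\ker\eta$ on the two sides, and multiplies their speed by a positive continuous function.
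If both boundary structures are smooth, it is a smooth diffeomorphism preserving $J_0$ up to sign.
\end{thm}

In particular, the thresholds $\frac12$, $1$ and $2$ in the first and third assertions are sharp.
Indeed, for $n\geqslant2$ a smooth non-integrable compatible structure on the standard contact sphere has order $\frac12$.
The boundary of any bounded smooth strictly pseudoconvex domain of $\C^{n+1}$ has order $1$ if $n\geqslant2$, and order $2$ if $n=1$.

The closest earlier results are those of Pinoy, in the K\"ahler case \cite{Pinoy22} and in the almost Hermitian case \cite{Pinoy23}.
They followed work of J.~Bland \cite{Bland} under stronger assumptions.
Since $\Gamma^{2a}\subset\mathcal C^1$ for $a>1$, our Main Theorem contains that of \cite{Pinoy23}.
It removes the hypotheses on $\nabla R$ and $\nabla^2J$, and uses the one on $\nabla J$ only to extend $J$ itself (see Remark \ref{rem:AK}).
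It also raises the exponent of the error term from $\min(a-1,\frac12)$ to $\min(a,1)$.
The enlargement of the range of $a$ has a geometric meaning.
By the third assertion and Theorem \ref{thm:unique}, in real dimension at least $6$ the assumption $a>1$ only allows spherical boundaries, so that all other CR manifolds belong to the range $a\leqslant1$.

The real hyperbolic problem was studied by E.~Bahuaud, T.~Marsh and R.~Gicquaud \cite{BM,BG}.
Assumptions on the derivatives of the curvature were removed there by X.~Hu, J.~Qing and Y.~Shi \cite{HQS} and by Gicquaud \cite{Gicquaud}.
Metrics asymptotic to \eqref{eq:model} with a non-integrable boundary were studied by O.~Biquard \cite{Biquard} and Y.~Matsumoto \cite{Matsumoto}.
Biquard and M.~Herzlich \cite{BH} found the Cartan tensor at order $e^{-2r}$ in the curvature of four-dimensional K\"ahler--Einstein metrics.
Our third assertion rests on a version of the flatness theorem of Cartan and Chern--Moser \cite{CM} for rough structures, Theorem \ref{thm:spherical}.
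For the sphericity of embedded hypersurfaces of low regularity, see I.~Kossovskiy and D.~Zaitsev \cite{KZ}.

Section \ref{sec:prelim} fixes the notation and outlines the argument.
In Section \ref{sec:smoothing} we replace $(g,J)$ by a nearby structure with decay to all orders (Theorem \ref{thm:smoothing}).
Section \ref{sec:CR} deals with CR structures of class $\Gamma^{2a}$.
In Section \ref{sec:metric} we construct the boundary and expand the metric (Theorem \ref{thm:regular}).
The three results above are proved in Section \ref{sec:compact}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Our curvature conventions are those of \cite{Pinoy23}.
Thus $\sec(u,v)=R(u,v,u,v)$ for an orthonormal pair and, with $\varpi=g(J\cdot,\cdot)$,
\begin{equation}\label{eq:R0}
\begin{split}
4R^0(X,Y,Z,T)={}&g(Y,Z)g(X,T)-g(X,Z)g(Y,T)\\
&+\varpi(Y,Z)\varpi(X,T)-\varpi(X,Z)\varpi(Y,T)-2\varpi(X,Y)\varpi(Z,T).
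\end{split}
\end{equation}
We write $R^0(g,J)$ when the structure has to be specified.
Its Ricci contraction is $-\frac{n+2}{2}g$.
A star denotes a bilinear expression with constant coefficients.
Given a unit vector field $N$, we let $S^0$ be the endomorphism equal to $0$ on $N$, to $1$ on $JN$, and to $\frac12$ on $\{N,JN\}^\perp$.
Then $R^0(N,\cdot)N=-(S^0)^2$.

\subsubsection*{Essential subsets}
A subset $K$ is \emph{essential} if it is a totally convex compact domain with smooth boundary, outside which the sectional curvature is negative.
The outward normal exponential map of $\partial K$ is then a diffeomorphism onto the closure of $M\setminus K$, see \cite{BM}.
Hence $r=d(K,\cdot)$ is smooth on $M\setminus K$.
Its Hessian $S$ is non-negative and satisfies the Riccati equation
\begin{equation}\label{eq:riccati}
\nabla_NS=-S^2-R(N,\cdot)N,\qquad N=\nabla r .
\end{equation}
Conversely, let $f$ be a smooth exhaustion function.
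Suppose that on $\{f\geqslant t\}$ the curvature is negative, $df\neq0$, and $\nabla^2f$ is positive definite on $\ker df$.
Then $\{f\leqslant t\}$ is essential, because $f$ has no local maximum above $t$ along a geodesic.

\subsubsection*{The model}
Let $G=PU(n+1,1)$, and let $\g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of its Lie algebra, with $\mathfrak p=\C^{n+1}$ and $\mathfrak k=\mathfrak u(n+1)$.
Fix a unit vector $\e\in\mathfrak p$ and write $\mathfrak p=\C\e\oplus\C^n$.
The stabiliser of $\e$ in $U(n+1)$ is $U(n)$, with Lie algebra $\m$.
One has a grading
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad \ad\e|_{\g_j}=\tfrac j2,\qquad \g_0=\R\e\oplus\m .
\]
The projection to $\mathfrak p$ identifies $\g_{\pm1}$ with $\C^n$ and $\g_{\pm2}$ with $\R i\e\simeq\R$.
With these identifications, $[x,y]=-\langle ix,y\rangle$ for $x,y\in\g_{-1}$.
We put $\g_-=\g_{-2}\oplus\g_{-1}$.
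The CR sphere is $G/P$, where $P$ is the parabolic subgroup with Lie algebra $\g_0\oplus\g_1\oplus\g_2$.
Its contact plane at the base point is $\g_{-1}$.

Consider an almost Hermitian structure, a unit vector field $N$, and a Hermitian connection $D$.
On the $U(n)$-bundle of unitary frames beginning with $N$, the sum of the solder form $\vartheta$ and of the connection form is an equivariant $\g$-valued form $\omega$ which reproduces the generators of $\m$.
Conversely, any such form whose $\mathfrak p$-part is a coframe determines $(g,J,N,D)$.
Write $\omega=\omega_\e\,\e+\omega_\m+\sum_{j\neq0}\omega_j$.
Taking the $\mathfrak p$-parts of $\omega$ and of $[\omega,\e]$ gives
\begin{equation}\label{eq:dictionary}
\vartheta=\big(\omega_\e+i(\omega_{-2}+\omega_2)\big)\e+\omega_{-1}+\omega_1,\qquad
DN-S^0=-2i\omega_2\,\e-\omega_1 .
\end{equation}
The $\mathfrak p$-part of $\Omega=d\omega+\frac12[\omega,\omega]$ is the torsion of $D$.
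Its $\mathfrak k$-part is, up to sign, the difference between the curvature of $D$ and $R^0$.

\subsubsection*{Function spaces}
Fix $a>0$ and a contact manifold $(\Sigma,H)$.
Locally, choose a smooth frame $Y_1,\dots,Y_{2n}$ of $H$ such that $Y_0=[Y_1,Y_2]$ is transverse to $H$.
Put $w_0=2$ and $w_i=1$ for $i\geqslant1$.
We denote by $Y^I$ a product of $|I|$ of the fields $Y_1,\dots,Y_{2n}$, and we set $\widehat Y_i=e^{-w_ir/2}Y_i$.

\begin{definition}
Let $\ell\geqslant0$ be an integer.
A smooth function $f(r,x)$, defined for large $r$, belongs to $\cN_\ell$ if
\[
\partial_r^jY^If=\cO\big(e^{(\frac{\ell+|I|}{2}-a)r}\big)\quad\text{for all $j$ and $I$,}
\]
locally uniformly in $x$.
It belongs to $\cF_\ell$ if $\partial_rf\in\cN_\ell$.
The class $\Gamma^{2a}$ consists of the limits, as $r\to\infty$, of the elements of $\cF_0$.
\end{definition}

These notions do not depend on the frame, and they extend to sections of bundles by partitions of unity.
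The last one is the description by smooth approximation of the Folland--Stein spaces (see \cite{Folland75,Folland79}).
If $2a=k+\sigma$ with $0<\sigma<1$, it means that the derivatives $Y^If$ with $|I|\leqslant k$ are $\sigma$-H\"older for the Carnot--Carath\'eodory distance.
We only use the definition above.
H\"older norms always refer to that distance.
For $\eta=e^f\eta_*$ with $\eta_*$ smooth and $f$ continuous, $d\eta|_H$ means $e^fd\eta_*|_H$.

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item Let $f\in\cF_\ell$ and $k=\ell+|I|$.
If $k<2a$, then $Y^If$ converges with an error $\cO(e^{(k/2-a)r})$, and it also converges in the local $\sigma$-H\"older norm for $\sigma<\min(1,2a-k)$.
If $k=2a$, then $Y^If=\cO(r)$.
If $k>2a$, then $Y^If=\cO(e^{(k/2-a)r})$.
\item One has $\cN_\ell\subset\cF_\ell$, $\cF_k\cF_\ell\subset\cF_{k+\ell}$ and $\cF_k\cN_\ell\subset\cN_{k+\ell}$.
The field $Y_i$ raises the index of both classes by $w_i$.
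Smooth functions of elements of $\cF_0$ belong to $\cF_0$.
\item If $f\in\cF_\ell$ and $f=\cO(e^{(\ell/2-a)r})$, then $f\in\cN_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first point, integrate in $r$.
By interpolation, the $\sigma$-H\"older norm of $\partial_rY^If$ is $\cO(e^{((k+\sigma)/2-a)r})$, which gives the H\"older convergence.
In all cases $\partial_r^jY^If=\cO(e^{kr/2})$, so the second point follows from the Leibniz and chain rules.
For the third, fix an integer $k>2a+1$ and apply the Landau--Kolmogorov inequality on an integral curve of $Y_i$, $i\geqslant1$, of length $\delta=e^{-r/2}$:
\[
|Y_if|\leqslant C\big(\delta^{-1}\sup|f|+\delta^{k-1}\sup|Y_i^kf|\big)=\cO\big(e^{(\frac{\ell+1}{2}-a)r}\big).
\]
Thus $Y_if$ satisfies the same hypotheses with $\ell+1$, and we iterate.
\end{proof}

\subsection{The asymptotic conditions}
As in \cite{Pinoy23}, the conditions (ALCH) and (AK) of order $a$ are $\|R-R^0\|_g=\cO(e^{-ar})$ and $\|\nabla J\|_g=\cO(e^{-ar})$ respectively.
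Under (ALCH) the curvature is bounded, and at most $-\frac19$ outside a compact set.
Comparison in \eqref{eq:riccati} then gives, for large $r$,
\begin{equation}\label{eq:convex}
\tfrac14\leqslant S\leqslant C\quad\text{on }N^\perp .
\end{equation}

\begin{definition}
For $b\geqslant0$, let $\cS_b$ be the space of tensor fields, defined outside a compact set, whose covariant derivatives of every order $k\geqslant0$ are $\cO(e^{-br})$.
We call $(g,J)$ \emph{regular of order $a$} if $R-R^0$ and $\nabla J$ belong to $\cS_a$.
\end{definition}

\subsection{Outline of the proof}
In \cite{Pinoy22,Pinoy23} the level sets of $r$ are identified along normal geodesics, and the contact distribution is obtained as a limit, which must then be differentiated.
We identify them in such a way that this distribution does not move.
The steps are as follows.
\begin{enumerate}
\item A short run of the Ricci flow makes the structure regular of order $a$.
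Smoothing by the Ricci flow goes back to \cite{BMR} and was used for real hyperbolic ends in \cite{HQS}.
The new almost complex structure is read off from the curvature, and the second Bianchi identity forces it to be almost parallel.
\item The regular structure is encoded in an almost flat $\g$-valued form, as in the pinching theorems of Min-Oo and Ruh \cite{MR}.
Its $\g_{-2}$-component is a contact form on each level set.
The flow from Gray's stability theorem \cite{Gray} identifies all these contact structures.
\item Along this flow, the structure equation becomes a linear differential equation with integrable coefficients.
It yields a family of Cartan connections on a fixed contact manifold, with sharp bounds on all derivatives.
\item The decay of the curvature of this family is equivalent to the conditions of Definition \ref{def:order}.
This gives both the Main Theorem and its converse.
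\end{enumerate}

\section{Smoothing the metric}\label{sec:smoothing}

\noindent In this section $(M,g,J)$ satisfies the hypotheses of the Main Theorem.

\subsection{A consequence of the Bianchi identity}
The following is a quantitative form of the rigidity found by Tricerri and Vanhecke \cite{TV}.
We denote by $d^\nabla R^0$ the cyclic sum of $\nabla R^0$ over its first three arguments.

\begin{lemma}\label{lem:bianchi}
On any almost Hermitian manifold of dimension $2n+2\geqslant4$, one has $|\nabla J|\leqslant C_n|d^\nabla R^0|$.
Consequently $|\nabla J|\leqslant C_n'|\nabla(R-R^0)|$.
\end{lemma}

\begin{proof}
At each point $d^\nabla R^0$ is a universal linear function of $\nabla\varpi$, and we must show that this function is injective.
Let $(e_k)$ be a unitary basis of $T^{1,0}M$, and put $b_V(k,l)=(\nabla_V\varpi)(e_k,e_l)$ for a complex vector $V$.
The form $\nabla_V\varpi$ has no $(1,1)$-part, so $b$ determines $\nabla\varpi$.
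By \eqref{eq:R0}, $(\nabla_VR^0)(X,Y,e_k,e_l)$ vanishes if $X$ and $Y$ have the same type, while $(\nabla_VR^0)(\bar e_i,e_j,e_k,e_l)$ is a fixed non-zero multiple of
\[
\Pi_V(i,j,k,l)=b_V(j,k)\delta_{il}+b_V(l,j)\delta_{ik}-2b_V(k,l)\delta_{ij}.
\]
If $d^\nabla R^0=0$, then $\Pi_{\bar e_p}(i,j,k,l)=\Pi_{\bar e_i}(p,j,k,l)$ and $\Pi_{e_p}(i,j,k,l)=\Pi_{e_j}(i,p,k,l)$.
For $i=j=k$ and $p,l\neq k$, these relations read
\[
b_{\bar e_p}(k,l)=0,\qquad -3b_{e_p}(k,l)=b_{e_k}(l,p).
\]
The second gives $b_{e_p}(k,l)=0$, directly if $p=l$, and after three cyclic applications if $p\neq l$.
Skew-symmetry in $(k,l)$ covers the case $p=k$.
Hence $b=0$.
The last claim follows from $d^\nabla R=0$.
\end{proof}

\subsection{Estimates along the Ricci flow}
Put $h=\Ric+\frac{n+2}{2}g$.
As $g$ is complete with bounded curvature, Shi's theorem \cite{Shi} and a rescaling give a solution of $\partial_tg(t)=-2h(t)$ with $g(0)=g$, smooth on $M\times[0,T]$, such that
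\begin{equation}\label{eq:shi}
|\nabla^kR(g(t))|\leqslant C_kt^{-k/2}\quad\text{for all }k\geqslant0 .
\end{equation}
The function $r$ still refers to $g$.

\begin{lemma}\label{lem:flow}
One has $|\nabla^kh(t)|\leqslant C_kt^{-k/2}e^{-ar}$ for all $k\geqslant0$.
Consequently
\begin{equation}\label{eq:C1close}
|g(t)-g|\leqslant Cte^{-ar},\qquad|\nabla^{g(t)}-\nabla^g|\leqslant C\sqrt t\,e^{-ar}.
\end{equation}
\end{lemma}

\begin{proof}
The tensor $h$ satisfies $\partial_th=\Delta h+R*h-(n+2)h$.
Commuting derivatives and using \eqref{eq:shi}, we get
\[
(\partial_t-\Delta)\big(t^j|\nabla^jh|^2\big)\leqslant-2t^j|\nabla^{j+1}h|^2+jt^{j-1}|\nabla^jh|^2+C\sum_{i\leqslant j}t^i|\nabla^ih|^2 .
\]
So the bounded function $u=\sum_{j\leqslant k}\frac{t^j}{j!}|\nabla^jh|^2$ satisfies $(\partial_t-\Delta)u\leqslant Cu$, and $u=\cO(e^{-2ar})$ at $t=0$.
Let $\varrho$ be a smooth function equal to $r$ outside a compact set.
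Its gradient and Hessian are bounded for $g$ by \eqref{eq:convex}.
They remain bounded for $g(t)$, since $|\partial_t\nabla^{g(t)}|\leqslant Ct^{-1/2}$.
Therefore $C'e^{C't-2a\varrho}$ is a supersolution for large $C'$, and the maximum principle for bounded subsolutions gives $u=\cO(e^{-2ar})$.
Integrating the cases $k=0,1$ in time gives \eqref{eq:C1close}.
\end{proof}

Let $B_t(x)$ and $2B_t(x)$ be the balls of radii $\sqrt t$ and $2\sqrt t$ in $(T_xM,g(t))$.
We pull all tensors back to them by the exponential map of $g(t)$, so that the injectivity radius plays no role.
We take $T$ small.
By \eqref{eq:shi}, the metrics $g(t)/t$ on $2B_t(x)$ are then uniformly equivalent to the Euclidean metric in normal coordinates, and uniformly bounded in every $\mathcal C^k$.

At each point, let $\mathcal R_g$ be the set of the tensors $R^0(g,J')$, where $J'$ is any $g$-orthogonal complex structure.
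It is an orbit of the orthogonal group, hence a compact submanifold of the space of curvature tensors.
The planes of curvature $-1$ for $R^0(g,J')$ are the $J'$-complex lines.
It follows that $J'\mapsto R^0(g,J')$ is a double covering of $\mathcal R_g$, with fibres $\{\pm J'\}$.

\begin{lemma}\label{lem:L2}
The mean value of $|R(g(t))-R^0(g,J)|^2$ on $B_t(x)$ is $\cO(e^{-2ar(x)})$, uniformly in $t\in(0,T]$.
Moreover, the distance from $R(g(t))$ to $\mathcal R_{g(t)}$ tends to zero at infinity, uniformly in $t\in[0,T]$.
\end{lemma}

\begin{proof}
We work on $2B_t(x)$ with the metric $\bar g=g(t)/t$ and its connection $\bar\nabla$, and put $\delta=te^{-ar(x)}$.
By \eqref{eq:C1close}, the tensors $g/t-\bar g$ and $\Upsilon=\nabla^g-\bar\nabla$ are $\cO(\delta)$.
Let $\Xi=R(g/t)-R(\bar g)$ be the difference of the covariant curvature tensors, seen as a $2$-form with values in $\Lambda^2$.

The formula for the curvature of $\bar\nabla+\Upsilon$ shows that $\Xi=\cO(\delta)$ in $H^{-1}$.
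The second Bianchi identities of the two metrics give $d^{\bar\nabla}\Xi=\Upsilon*R(g/t)=\cO(\delta)$ pointwise.
The Ricci contraction of $\Xi$ is $\cO(\delta)$ pointwise by Lemma \ref{lem:flow}.
Contracting $d^{\bar\nabla}\Xi$, we deduce that the divergence of $\Xi$ is $\cO(\delta)$ in $H^{-1}$.
The interior estimate for the elliptic operator $\mathcal D=d^{\bar\nabla}+(d^{\bar\nabla})^*$ now gives
\[
\|\Xi\|_{L^2(B_t(x))}\leqslant C\big(\|\mathcal D\Xi\|_{H^{-1}(2B_t(x))}+\|\Xi\|_{H^{-1}(2B_t(x))}\big)\leqslant C\delta .
\]
Since $|\Xi|_{\bar g}=t|R(g)-R(g(t))|_{g(t)}$, the first claim follows from (ALCH).

By \eqref{eq:C1close}, the distance from $R(g(t))$ to $\mathcal R_{g(t)}$ also has quadratic mean $\cO(e^{-ar(x)})$ on $B_t(x)$.
By \eqref{eq:shi} it is $Ct^{-1/2}$-Lipschitz.
As the ball has radius $\sqrt t$, the second claim follows.
\end{proof}

\subsection{The regular structure}

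\begin{thm}\label{thm:smoothing}
There are a complete metric $\tilde g$ on $M$ and, outside a compact set, a $\tilde g$-orthogonal almost complex structure $\tilde J$, such that:
\begin{enumerate}
\item $\tilde g-g=\cO_g(e^{-ar})$, and $\tilde g$ has an essential subset whose distance function is $r+\cO(1)$;
\item $(\tilde g,\tilde J)$ is regular of order $a$;
\item if $(g,J)$ satisfies (AK) of order $a$, then $\tilde J-J=\cO_g(e^{-ar})$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $\tilde g=g(T)$, with curvature $\tilde R$.
In this proof $\nabla$ is its connection, and $B=B_T(x)$.
By Lemma \ref{lem:L2}, for $r_1$ large the tensor $R(g(t))$ has a unique nearest point in $\mathcal R_{g(t)}$ over $\{r\geqslant r_1\}\times[0,T]$.
At $t=0$ this section is close to $R^0(g,J)$, so it lifts to the double covering.
By homotopy it lifts at $t=T$.
This defines $\tilde J$, and we put $E=\tilde R-R^0(\tilde g,\tilde J)$.

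Locally, $E$ and $\tilde J$ are smooth equivariant functions of $\tilde R$, and $\tilde R$ has bounded derivatives of all orders.
Hence
\begin{equation}\label{eq:chain}
|\nabla^kE|+|\nabla^k\tilde J|\leqslant C_k\sum_{j=1}^k|\nabla^j\tilde R|\qquad(k\geqslant1).
\end{equation}
The identity $\Delta\tilde R=\tilde R*\tilde R+\nabla^2\Ric$, in which the last term stands for a linear combination of second derivatives of the Ricci tensor, gives $\Delta\nabla\tilde R=\tilde R*\nabla\tilde R+\nabla^3h$.
Interior elliptic estimates and Lemma \ref{lem:flow} yield
\begin{equation}\label{eq:elliptic}
\|\nabla\tilde R\|_{\mathcal C^k(B)}\leqslant C_k\big(\sup\nolimits_{2B}|\nabla\tilde R|+e^{-ar(x)}\big).
\end{equation}
On the other hand, $|\nabla\tilde R|\leqslant C|\nabla E|$ by Lemma \ref{lem:bianchi}, and $\|E\|_{L^2(B)}=\cO(e^{-ar(x)})$ by Lemma \ref{lem:L2}.
For every $\epsilon>0$, interpolation followed by \eqref{eq:chain} and \eqref{eq:elliptic} gives
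\[
|\nabla\tilde R|(x)\leqslant\epsilon\sup\nolimits_B|\nabla^2E|+C_\epsilon\|E\|_{L^2(B)}
\leqslant C\epsilon\sup\nolimits_{2B}|\nabla\tilde R|+C'_\epsilon e^{-ar(x)}.
\]
Choose $\epsilon$ with $C\epsilon\leqslant\frac12e^{-a}$.
The function $\mu(s)=e^{as}\sup_{\{r\geqslant s\}}|\nabla\tilde R|$ is locally bounded and satisfies $\mu(s)\leqslant\frac12\mu(s-1)+C$ for large $s$.
It is therefore bounded.
By \eqref{eq:elliptic} and \eqref{eq:chain}, all derivatives of positive order of $E$ and $\tilde J$ are $\cO(e^{-ar})$.
So is $E$ itself, by its $L^2$ bound.

In particular $\tilde g$ has negative curvature far out.
By \eqref{eq:convex} and \eqref{eq:C1close}, the $\tilde g$-Hessian of $r$ is positive definite on $\ker dr$ for large $r$.
So a large sublevel set of $r$ is essential for $\tilde g$.
The form $dr$ and the $g$-gradient of $r$ both have $\tilde g$-norm $1+\cO(e^{-ar})$, so the new distance function is $r+\cO(1)$.
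This proves the first two points.

Under (AK), the tensor $R^0(g,J)-R^0(\tilde g,\tilde J)$ is $\cO(e^{-ar})$ in $L^2(B)$, and its derivative is $\cO(e^{-ar})$ pointwise.
It is thus $\cO(e^{-ar})$ pointwise, which means that $\tilde J=\pm J+\cO(e^{-ar})$.
The sign is locally constant far out, and we change the sign of $\tilde J$ on the ends where it is negative.
\end{proof}

\section{CR structures of low regularity}\label{sec:CR}

\noindent In this section $(\Sigma,H)$ is a smooth compact cooriented contact manifold of dimension $2n+1$.

\subsection{Gauges}
A \emph{gauge} is a smooth equivariant $\g$-valued $1$-form $A=\sum A_j$ on a principal $U(n)$-bundle over $\Sigma$ which reproduces the generators of $\m$, and such that $A_{-2}$ is a positive contact form for $H$ and $A_{-1}|_H\colon H\to\C^n$ is invertible.
We always read it in a local section.
It induces a complex structure on $H$ through $A_{-1}$.
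Put $A_-=A_{-2}+A_{-1}$, and write the curvature as
\[
F=dA+\tfrac12[A,A]=\kappa(A_-,A_-),
\]
where $\kappa$ takes values in $\Lambda^2\g_-^*\otimes\g$.
Then $\kappa=\kappa_0+\dots+\kappa_5$, where the component $\kappa_\ell$ of \emph{homogeneity} $\ell$ maps $\g_{-i}\times\g_{-j}$ to $\g_{\ell-i-j}$.
The condition $\kappa_0=0$ means that $dA_{-2}=\langle iA_{-1}\cdot,A_{-1}\cdot\rangle$ on $H$.
In that case the induced structure is compatible.

We use the following facts from \cite[Sections 3.1, 3.3 and 4.2.4]{CS}.
Let $\partial$ be the Lie algebra differential of $\Lambda^\bullet\g_-^*\otimes\g$, let $\partial^*$ be Kostant's codifferential, and let $\Box=\partial\partial^*+\partial^*\partial$.
These operators are $U(n)$-equivariant, preserve homogeneity, and give a Hodge decomposition.
Call a gauge \emph{normal} if $\kappa_0=0$ and $\partial^*\kappa=0$.
Its extension to the structure group $P$ is then the normal Cartan connection of the induced compatible structure.
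The harmonic part $\kappa^{\mathrm h}$ of $\kappa$ has components only in homogeneities $1$ and $2$ if $n\geqslant2$, and only in homogeneity $4$ if $n=1$.
The component $\kappa^{\mathrm h}_\ell$ is the expression, in the coframes $A_{-1}|_H$ of $H$ and $A_{-2}$ of $T\Sigma/H$, of a tensor depending only on the compatible structure.
This tensor is $W_\ell$, and $W_1$ is a constant multiple of the Nijenhuis tensor.

A gauge with $\kappa_0=0$ can be made normal explicitly.
Let $\Phi$ be an equivariant function with values in $\g_-^*\otimes\g$, of homogeneity $\ell\geqslant1$.
Replacing $A$ by $A+\Phi(A_-)$ leaves $\kappa_k$ unchanged for $k<\ell$ and adds $\partial\Phi$ to $\kappa_\ell$.
We do this successively for $\ell=1,\dots,4$, with $\Phi=-\Box^{-1}\partial^*\kappa_\ell$, and call the result the \emph{normalisation} of $A$.
It has the same $A_{-2}$ and the same $A_{-1}|_H$.

\begin{definition}
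A family of gauges $A(r)$ is \emph{tame} if $A_j(Y_i)\in\cF_{j+w_i}$ whenever $j+w_i\geqslant0$, and if the limits of $A_{-1}|_H$ and of $A_{-2}(Y_0)$ are invertible.
It is \emph{almost flat} if moreover $\kappa_\ell\in\cN_\ell$ for all $\ell$.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $A(r)$ be a tame family.
\begin{enumerate}
\item One has $\kappa_\ell\in\cF_\ell$.
If each $A_j(Y_i)$ is changed by an element of $\cN_{j+w_i}$, then $\kappa_\ell$ changes by an element of $\cN_\ell$.
\item If $\kappa_0=0$, the normalisation is tame. It is almost flat if $A(r)$ is.
\item If the gauges are normal, then $\kappa_\ell$ is a sum of terms $c\,Y^I\kappa^{\mathrm h}_k$ with $k+|I|\leqslant\ell$ and $c\in\cF_{\ell-k-|I|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\g_-$, let $X_x$ be the vector field with $A_-(X_x)=x$.
Inverting a block triangular matrix, we find
\begin{equation}\label{eq:dual}
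X_x\in\sum_{i\geqslant1}\cF_0\,Y_i\quad(x\in\g_{-1}),\qquad X_x\in\cF_0\,Y_0+\sum_{i\geqslant1}\cF_1\,Y_i\quad(x\in\g_{-2}).
\end{equation}
By Lemma \ref{lem:classes}, $F_j(Y_i,Y_k)\in\cF_{j+w_i+w_k}$, and so $\kappa_\ell\in\cF_\ell$.
The same count applied to differences, with $\cF_k\cN_\ell\subset\cN_{k+\ell}$, completes the first point.
The second point follows by applying the first at each of the four steps.

For the third, evaluate the Bianchi identity $dF+[A,F]=0$ on $X_x,X_y,X_z$:
\[
\sum_{\mathrm{cyclic}}\Big(X_x\kappa(y,z)+[A(X_x),\kappa(y,z)]-\kappa\big(A_-([X_x,X_y]),z\big)\Big)=0 .
\]
Here $A_-([X_x,X_y])$ is the $\g_-$-part of $[A(X_x),A(X_y)]-\kappa(x,y)$.
Thus $A(X_x)-x$ and $A_-([X_x,X_y])-[x,y]$ only have components of homogeneity $j\geqslant1$, and these belong to $\cF_j$.
The part of homogeneity $\ell$ of the identity therefore expresses $\partial\kappa_\ell$ as a sum of terms $c\,Y^I\kappa_k$ with $k<\ell$ and $c\in\cF_{\ell-k-|I|}$.
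Since $\kappa_\ell=\kappa_\ell^{\mathrm h}+\Box^{-1}\partial^*\partial\kappa_\ell$, we conclude by induction on $\ell$.
\end{proof}

\subsection{The invariants of a rough structure}\label{subsec:rough}
Fix a smooth positive contact form $\eta_*$ and a smooth compatible structure $J_*$.
Every compatible structure can be written uniquely as $e^{-B}J_*e^B$, where $B$ is symmetric for the Levi form of $J_*$ and anticommutes with $J_*$.
The map $e^B$ preserves $d\eta_*|_H$.
For smooth $B$, we define a gauge on the unitary frame bundle of $(H,J_*)$ as follows: $A_{-2}=\eta_*$, the form $A_{-1}$ is the projection to $H$ along the Reeb field followed by $e^B$, the form $A_0$ is a fixed connection, and $A_1=A_2=0$.
It satisfies $\kappa_0=0$.
Let $A[B]$ be its normalisation.

A \emph{differential polynomial of weight $\ell$} is a finite sum of terms $c(x,B)\,Y^{I_1}B\cdots Y^{I_k}B$, with $c$ smooth and $\sum|I_j|\leqslant\ell$.
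The count in Lemma \ref{lem:tame} shows that $A[B]_j(Y_i)$ is a differential polynomial of weight $j+w_i$, and that $W_\ell$ is one of weight $\ell$.

A compatible structure $J_0$ of class $\Gamma^{2a}$ is the limit of a family $J_r\in\cF_0$ of compatible structures, corresponding to a family $B_r\in\cF_0$.
The gauges $A[B_r]$ then form a tame family.

\begin{lemma}\label{lem:invariants}
For $\ell\leqslant2a$, the tensors $W_\ell(J_r)$ converge as distributions to a limit $W_\ell(J_0)$, which does not depend on the approximation.
The convergence is uniform if $\ell<2a$.
Moreover, $J_0$ has order $a$ if and only if $W_\ell(J_r)\in\cN_\ell$ for each invariant $W_\ell$.
\end{lemma}

\begin{proof}
One has $W_\ell(J_r)\in\cF_\ell$.
By Lemma \ref{lem:classes}, it belongs to $\cN_\ell$ if $\ell>2a$.
If $\ell<2a$, it converges uniformly to the same polynomial in the derivatives of $J_0$, and it belongs to $\cN_\ell$ exactly when this limit vanishes.
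If $\ell=2a$, it belongs to $\cN_\ell$ exactly when it is bounded.

Suppose that $\ell=2a$.
The linearisation of $W_\ell$ along a family in $\cF_0$ has the form $\sum_{|I|\leqslant\ell}c_IY^I$ with $c_I\in\cF_{\ell-|I|}$.
Apply it to an element of $\cN_0$, and pull out one derivative in the terms with $|I|=\ell$.
The result has the form
\begin{equation}\label{eq:weak}
\sum_{i\geqslant1}Y_if_i+f_0,\qquad f_i=\cO(e^{-r/2}),\quad f_0=\cO(re^{-r/2}).
\end{equation}
This applies to $\partial_rW_\ell(J_r)$.
Integration in $r$ proves the convergence, and shows that $W_\ell(J_r)-W_\ell(J_0)$ has the form \eqref{eq:weak}.
Two approximations $B_r$ differ by an element of $\cN_0$, so integrating the linearisation along the segment between them proves the independence.

If $W_\ell(J_r)$ is bounded, so is its weak limit.
Conversely, let $\chi\geqslant0$ have integral $1$ and support in the Carnot--Carath\'eodory ball of radius $e^{-r/2}$ about $x$, with $\|Y_i\chi\|_{L^1}=\cO(e^{r/2})$ for $i\geqslant1$.
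By \eqref{eq:weak}, $\langle W_\ell(J_r)-W_\ell(J_0),\chi\rangle=\cO(1)$.
As $Y_iW_\ell(J_r)=\cO(e^{r/2})$, the oscillation of $W_\ell(J_r)$ on the ball is bounded.
Hence $W_\ell(J_r)(x)=\langle W_\ell(J_0),\chi\rangle+\cO(1)$, which is bounded if $W_\ell(J_0)$ is.
\end{proof}

Together with the third point of Lemma \ref{lem:tame}, this gives the following criterion.

\begin{proposition}\label{prop:criterion}
A tame family of normal gauges is almost flat if and only if the limit of the induced structures has order $a$.
\end{proposition}

\subsection{Spherical structures}
We need two results on the Heisenberg group of dimension $2n+1\geqslant5$, with contact form $\eta_*$ and left-invariant horizontal frame $Y_i$.
For a function $\phi$, put $d_H\phi=d\phi|_H$.
For a section $\beta$ of $H^*$, Rumin's differential $d_c\beta$ \cite{Rumin} is the class modulo $d\eta_*$ of $d\tilde\beta|_{\Lambda^2H}$, where $\tilde\beta$ is any extension of $\beta$.
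\begin{itemize}
\item[(H1)] There are convolution operators $\mathcal K_1$ and $\mathcal K_2$, with homogeneous kernels of type $1$, such that $\beta=d_H\mathcal K_1\beta+\mathcal K_2d_c\beta$ for compactly supported $\beta$, see \cite{BFP}.
By mollification, this also holds for compactly supported distributions.
The operators $\mathcal K_jY_i$ are of type $0$.
Thus $\mathcal K_j$ and $\mathcal K_jY_i$ map compactly supported H\"older functions continuously to continuous functions, see \cite{Folland75}.
\item[(H2)] A $\lambda$-Lipschitz loop for the Carnot--Carath\'eodory distance extends to a $C\lambda$-Lipschitz map of the disc, see \cite{Gromov,WY}.
Both $\eta_*$ and $d\eta_*$ pull back to zero under such a map.
\end{itemize}

\begin{thm}\label{thm:spherical}
Let $J_0$ be a compatible structure of order $a$, with $a>1$ if $n\geqslant2$ and $a>2$ if $n=1$.
Then every point has a neighbourhood that is CR equivalent to an open subset of the sphere by a $\mathcal C^1$ diffeomorphism.
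\end{thm}

\begin{proof}
We work in a Darboux chart, with the family $A=A[B_r]$.
It is almost flat by Proposition \ref{prop:criterion}.

\emph{Step 1: the curvature tends weakly to zero.}
By Lemma \ref{lem:tame}, a component $F_j(Y_i,Y_{i'})$ with $j+w_i+w_{i'}=\ell$ is a sum of terms $c\,Y^If$, where $f\in\cN_k$, $k<2a$ and $c\in\cF_{\ell-k-|I|}$.
After integration by parts, the pairing of such a term with a test function is
\[
\cO\big(r\,e^{\max(0,\frac{\ell-k}{2}-a)r}\,e^{(\frac k2-a)r}\big),
\]
which tends to zero if $\ell<4a$.
Therefore $F\to0$ as a distribution if $n=1$, since $\ell\leqslant5$.
If $n\geqslant2$, the same holds for $F|_{\Lambda^2H}$, for which $\ell\leqslant4$.
The components $F_j|_{\Lambda^2H}$ with $j\leqslant0$ belong to $\cN_2$ and tend to zero uniformly.

\emph{Step 2: a continuous flat limit.}
If $n=1$, all the coefficients of $A$ belong to $\cF_4$ and converge uniformly.
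The limit $\cA$ is continuous, and $d\cA+\frac12[\cA,\cA]=0$ as a distribution.

Let $n\geqslant2$.
In the rest of this step, all forms are restricted to $H$.
Fix $0<\sigma<\min(1,2a-2)$.
In the $\sigma$-H\"older norm, $A_{-1}$ and $A_0$ converge together with their first horizontal derivatives, and $A_1$ converges.
The remaining component $A_2=\beta_r\z$, where $\z$ spans $\g_2$, may be unbounded.

Let $\mathcal E$ be the space of distributions $f_0+\sum_{i\geqslant1}Y_if_i$ with locally $\sigma$-H\"older $f_i$.
We say that a family converges in $\mathcal E$ if it can be written in this way with convergent $f_i$.
Multiplication by an element of $\cF_1$ preserves such convergence.
The coefficients of $\beta_r$ are differential polynomials of weight $3$ in $B_r$.
Each monomial either involves only derivatives of order at most $2$, or is of the form $c(x,B_r)Y^IB_r$ with $|I|=3$.
So $\beta_r$ converges in $\mathcal E$ to some $\beta$.
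Passing to the limit in
\[
F_2\equiv(d_c\beta_r)\z+[A_0,\beta_r\z]+\tfrac12[A_1,A_1]\quad\text{modulo }d\eta_*
\]
shows that $d_c\beta\in\mathcal E$ as well.

Let $\chi$ be a cut-off function, and put $\phi_r=\mathcal K_1(\chi\beta_r)$.
By (H1), the smooth functions $\phi_r$ converge locally uniformly to some $\phi$.
On the open set where $\chi=1$, the form $\beta-d_H\phi=\mathcal K_2d_c(\chi\beta)$ is continuous.
On this set, we make the gauge transformation $A'=\Ad(\exp\phi_r\z)A-\z\,d\phi_r$.
Its components on $H$ are
\[
A'_{-1}=A_{-1},\quad A'_0=A_0,\quad A'_1=A_1+\phi_r[\z,A_{-1}],\quad A'_2=(\beta_r-d_H\phi_r)\z+\phi_r[\z,A_0].
\]
Thus $A'$ converges as a distribution to a continuous form $\cA$ on $H$.

The curvature $\Ad(\exp\phi_r\z)F$ of $A'$ differs from $F$ by bounded multiples of the $F_j$ with $j\leqslant0$.
So it tends weakly to zero on $\Lambda^2H$.
The form $A'_2$ is a sum of uniformly convergent terms and of first horizontal derivatives of such terms.
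In $[A',A']$ it is only bracketed with $A_{-1}$ and $A_0$, which converge with their first horizontal derivatives.
We may therefore pass to the limit, and obtain $d_c\cA+\frac12[\cA,\cA]\equiv0$ modulo $d\eta_*$.

\emph{Step 3: the developing map.}
Mollify $\cA$ by averaging over left translations.
This gives smooth forms that converge uniformly to $\cA$ and whose curvature tends uniformly to zero; if $n\geqslant2$, this is meant on $H$ and modulo $d\eta_*$.
A short horizontal Lipschitz loop bounds a small Lipschitz disc, which we take from (H2) if $n\geqslant2$.
On this disc the mollified connections are uniformly bounded.
So their holonomy around the loop differs from the identity by at most a constant times the integral of the norm of the curvature, which tends to zero.
Hence $\cA$ has trivial holonomy around the loop.

Transport from a base point along short horizontal paths now defines a continuous map $\mathsf g$ to $G$ with $Y_i\mathsf g=\mathsf g\,\cA(Y_i)$ for $i\geqslant1$.
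Let $\Psi=\mathsf gP\in G/P$.
Then $Y_i\Psi=\mathsf g_*\cA_{-1}(Y_i)$, where $\g_{-1}$ is the contact plane at the base point of $G/P$.
This expression again has continuous horizontal derivatives.
Since $Y_0=[Y_1,Y_2]$, the map $\Psi$ is $\mathcal C^1$.
Its differential sends $(H,J_0)$ complex linearly and isomorphically onto the contact plane of the sphere.
If $\eta_{\mathbb S}$ is a contact form of the sphere, then $\eta_{\mathbb S}(Y_0\Psi)=-d\eta_{\mathbb S}(Y_1\Psi,Y_2\Psi)$, which is non-zero because $\kappa_0=0$.
So $\Psi$ is a local diffeomorphism.
\end{proof}

\section{Metric estimates}\label{sec:metric}

\noindent In this section $g$ is a complete metric with an essential subset, $J$ is defined outside a compact set, and $(g,J)$ is regular of order $a>0$.
We put $N=\nabla r$.

\subsection{The distance function}

\begin{lemma}\label{lem:distance}
One has $N\in\cS_0$, and $S-S^0$ tends to zero at infinity.
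\end{lemma}

\begin{proof}
Put $U=S-S^0$ on $N^\perp$.
Since $\nabla_NS^0=\cO(e^{-ar})$, equation \eqref{eq:riccati} gives $\nabla_NU=-SU-US^0+\cO(e^{-ar})$.
As $S\geqslant0$ and $S^0\geqslant\frac12$, we get $N|U|\leqslant-\frac12|U|+Ce^{-ar}$, and $U\to0$ uniformly.

Let $T_k=\nabla^kr$ with $k\geqslant3$, and assume that $T_j$ is bounded for $j<k$.
All derivatives of $R$ are bounded, so $T_k$ is symmetric up to bounded terms.
Differentiating $|\nabla r|^2=1$ a total of $k-1$ times shows that the components of $T_k$ with one argument equal to $N$ are bounded.
Differentiating it $k$ times and commuting derivatives gives
\[
(\nabla_NT_k)(V_1,\dots,V_k)=-\sum_iT_k(V_1,\dots,SV_i,\dots,V_k)+\cO(1)
\]
for unit vectors $V_i$.
By \eqref{eq:convex}, $N|T_k|^2\leqslant-c|T_k|^2+C$ with $c>0$.
Hence $T_k$ is bounded.
\end{proof}

Let $\omega$ be the $\g$-valued form associated with $N$ and with the Hermitian connection $D=\nabla-\frac12J\nabla J$.
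Then $\Omega\in\cS_a$, and
\[
\omega=\e\,dr+\omega_\m+\psi,\qquad\psi=\omega_{-2}+\omega_{-1}+\omega_1+\omega_2,
\]
where $\psi$ is tensorial.
By \eqref{eq:dictionary} and Lemma \ref{lem:distance}, we have
\begin{equation}\label{eq:psi}
\psi\in\cS_0,\qquad\psi(N)\in\cS_a,\qquad\omega_1,\omega_2\to0 .
\end{equation}
In particular, $(dr,\omega_{-2},\omega_{-1})$ is an almost orthonormal coframe for large $r$.
The connection $\nabla^\m$ defined by $\omega_\m$ differs from $\nabla$ by an element of $\cS_0$.
Either of them can thus be used to define the spaces $\cS_b$.

\subsection{The contact structure}
The group $U(n)$ acts trivially on $\g_{-2}$, so $\omega_{-2}$ is an ordinary $1$-form.
Let $\mathcal H=\ker dr\cap\ker\omega_{-2}$.

\begin{lemma}\label{lem:gray}
For $r_0$ large, $\mathcal H$ is a contact distribution on each level set of $r$ in $\{r\geqslant r_0\}$.
There is a vector field $Z\in\cS_0$ whose flow preserves $\mathcal H$, such that $dr(Z)=1$ and $\psi(Z)\in\cS_a$.
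\end{lemma}

\begin{proof}
On $\ker\omega_{-2}$, the $\g_{-2}$-component of the structure equation is
\[
d\omega_{-2}(V,V')=\langle i\omega_{-1}(V),\omega_{-1}(V')\rangle+\Omega_{-2}(V,V').
\]
So $d\omega_{-2}$ is non-degenerate on $\mathcal H$ for large $r$.
There is then a unique $Z\in\ker\omega_{-2}$ with $dr(Z)=1$ and $d\omega_{-2}(Z,\cdot)|_{\mathcal H}=0$.
The last condition is a linear equation for $\omega_{-1}(Z)$, with matrix in $\Id+\cS_a$ and right-hand side in $\cS_a$.
Hence $\omega_{-1}(Z)\in\cS_a$.
By \eqref{eq:psi}, $Z-N\in\cS_a$ and $\psi(Z)\in\cS_a$.

The form $\mathcal L_Z\omega_{-2}=d\omega_{-2}(Z,\cdot)$ vanishes on $\R Z\oplus\mathcal H=\ker\omega_{-2}$, so it is a multiple of $\omega_{-2}$.
Since also $\mathcal L_Zdr=0$, the flow preserves $\mathcal H$.
\end{proof}

Let $\Sigma=\{r=r_0\}$ and $H=\mathcal H|_\Sigma$.
The flow of $Z$ identifies $\{r\geqslant r_0\}$ with $[r_0,\infty)\times\Sigma$.
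From now on $\partial_r$ denotes $Z$, and $\mathcal H$ is the fixed smooth distribution $H$.
We identify the $U(n)$-bundles over the level sets by $\nabla^\m$-parallel transport along $Z$.
Then
\[
\omega=(\e+\zeta)\,dr+\alpha(r),\qquad\zeta=\psi(Z)\in\cS_a,
\]
where $\alpha(r)$ is the restriction of $\omega$ to a level set.
We define a family of gauges on $(\Sigma,H)$ by
\[
A(r)=e^{r\ad\e}\alpha(r),\qquad\text{that is,}\qquad A_j=e^{jr/2}\alpha_j .
\]

\begin{proposition}\label{prop:key}
The family $A(r)$ is tame and almost flat.
\end{proposition}

\begin{proof}
Contracting the structure equation with $Z$ gives, on the level sets,
\begin{equation}\label{eq:evolution}
\partial_r\alpha+[\e,\alpha]=\nu,\qquad\nu=\Omega(Z,\cdot)+\nabla^\m\zeta+[\psi,\zeta]\in\cS_a .
\end{equation}
Equivalently, $\partial_rA=e^{r\ad\e}\nu$.
Choose a local section that is parallel along $Z$.
Let $u$ be the vector with entries $u_{ji}=\alpha_j(\widehat Y_i)$.
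The only entries with $j+w_i<0$ are $\alpha_{-2}(\widehat Y_i)$ for $i\geqslant1$.
They vanish identically by Lemma \ref{lem:gray}, and we omit them.

Let the letter $f$ stand for the components, in the coframe $(dr,\omega_{-2},\omega_{-1})$, of a tensor in $\cS_a$, which may change at each occurrence.
Expressing $\widehat Y_i$ in the dual frame, and using the definition of $\nabla^\m$, we get
\begin{equation}\label{eq:f}
\widehat Y_if=f*u,\qquad\partial_rf=f .
\end{equation}
Equation \eqref{eq:evolution} becomes
\begin{equation}\label{eq:u}
\partial_ru_{ji}+\tfrac{j+w_i}{2}\,u_{ji}=\nu_j(\widehat Y_i)=f*u .
\end{equation}

We claim that $\widehat Y^Iu$ is bounded for every $I$, locally uniformly on $\Sigma$.
Assume this for the words shorter than $I$.
By \eqref{eq:f}, $\widehat Y^{I'}f=\cO(e^{-ar})$ for $|I'|\leqslant|I|$.
Therefore $v=\widehat Y^Iu$ satisfies
\[
\partial_rv_{ji}+\tfrac{j+w_i+|I|}{2}\,v_{ji}=f*v+\cO(e^{-ar}).
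\]
The coefficients on the left are non-negative, so $\partial_r|v|\leqslant Ce^{-ar}(|v|+1)$.
Gr\"onwall's lemma proves the claim.

By \eqref{eq:f} and \eqref{eq:u}, all derivatives $\partial_r^k\widehat Y^I$ of $u$ are now bounded, and those of $f$ are $\cO(e^{-ar})$.
In other words, $f*u$ and $f*u*u$ belong to $\cN_0$.
It follows that
\begin{align*}
\partial_rA_j(Y_i)&=e^{(j+w_i)r/2}\,\nu_j(\widehat Y_i)\in\cN_{j+w_i},\\
F_j(Y_i,Y_k)&=e^{(j+w_i+w_k)r/2}\,\Omega_j(\widehat Y_i,\widehat Y_k)\in\cN_{j+w_i+w_k}.
\end{align*}
Finally, $\alpha_{-2}$ vanishes on $H$, and so does $\nu_{-2}$ by \eqref{eq:evolution}.
Hence $A_{-1}|_H$ and $A_{-2}(Y_0)$ each solve a linear equation $\partial_rX=fX$ with $f$ integrable in $r$.
Their limits are thus invertible, and the family is tame.
By \eqref{eq:dual}, it is almost flat.
\end{proof}

\subsection{The expansion of the metric}

\begin{thm}\label{thm:regular}
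The structures induced by $A(r)$ converge to a compatible structure $J_0$ of order $a$.
With $\rho=e^{-r}$, the expansion \eqref{eq:expansion} holds, for $\eta$ and $\gamma$ as in the Main Theorem.
Moreover $J=\widehat J+\cO_g(\varepsilon)$, where $\widehat J$ is a continuous almost complex structure on $[0,e^{-r_0})\times\Sigma$ with $T\Sigma\cap\widehat JT\Sigma=H$ and $\widehat J|_H=J_0$.
\end{thm}

\begin{proof}
Let $\eta$ and $\theta$ be the limits of $A_{-2}$ and of $A_{-1}|_H$.
They are of class $\Gamma^{2a}$, and so is $J_0=\theta^{-1}i\theta$.
Since $\kappa_0\to0$, we have $d\eta=\langle i\theta\cdot,\theta\cdot\rangle$ on $H$.
Hence $J_0$ is compatible, with Levi form $|\theta|^2$.

Define an endomorphism $L$ of $\g_{-1}$ by $\langle iLx,y\rangle=\langle ix,y\rangle+\kappa_0(x,y)$.
It is self-adjoint for the symplectic form $\langle i\cdot,\cdot\rangle$, and $L-\Id\in\cN_0$.
For large $r$, the square root $L^{1/2}$ defined by the binomial series has the same two properties.
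Replace $A_{-1}$ by $L^{1/2}A_{-1}$, which makes $\kappa_0$ vanish, and then normalise.
By Lemma \ref{lem:tame} we obtain an almost flat family of normal gauges, whose induced structures still converge to $J_0$.
By Proposition \ref{prop:criterion}, $J_0$ has order $a$.

We return to the original family and extend $\theta$ to $T\Sigma$.
If $a>\frac12$, then $A_{-1}(Y_0)\in\cF_1$ converges, and we set $\theta=\lim A_{-1}$.
If $a\leqslant\frac12$, we extend $\theta$ by zero on a smooth line field transverse to $H$.
Put
\[
\gamma=|\theta|^2,\qquad\widehat\vartheta=(dr+ie^r\eta)\,\e+e^{r/2}\theta .
\]
Then $\widehat g=|\widehat\vartheta|^2$.
The matrix of $\widehat\vartheta$ in the frame $(\partial_r,\widehat Y_0,\dots,\widehat Y_{2n})$ is bounded, with bounded inverse.

We evaluate $\vartheta-\widehat\vartheta$ on this frame by \eqref{eq:dictionary}.
On $\partial_r$ it is $\cO(e^{-ar})$, because $\zeta\in\cS_a$.
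The other entries come from $\alpha_j(\widehat Y_i)=e^{-\ell r/2}A_j(Y_i)$, with $j\neq0$ and $\ell=j+w_i$.
By Lemma \ref{lem:classes}, their contributions to the difference are as follows.
\begin{itemize}
\item For $\ell=0$, it is $\cO(e^{-ar})$.
\item For $\ell=1$, it is $\cO(e^{-ar})$, with an extra factor $r$ if $a=\frac12$.
\item For $\ell\geqslant2$, it is $\cO(e^{-ar}+e^{-\ell r/2})$, with an extra factor $r$ if $\ell=2a$.
\end{itemize}
All of these are $\cO(\varepsilon)$.
Hence $g=\widehat g+\cO_g(\varepsilon)$ and $J=\widehat J+\cO_g(\varepsilon)$, where $\widehat J=\widehat\vartheta^{-1}i\widehat\vartheta$.
The $(1,0)$-forms of $\widehat J$ are spanned by $-d\rho+i\eta$ and the components of $\theta$.
This gives the stated properties of $\widehat J$.
\end{proof}

\section{The compactification}\label{sec:compact}

\noindent We can now prove the results of the introduction.

\begin{proof}[Proof of the Main Theorem]
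Let $(\tilde g,\tilde J)$ be given by Theorem \ref{thm:smoothing}, and apply Theorem \ref{thm:regular} to it.
The complement of a compact subset of $M$ is identified with $(0,\rho_0)\times\Sigma$, and we obtain $\overline M$ by adding $\{0\}\times\Sigma$.
The function $\rho$ is comparable to $e^{-r}$, and $g-\tilde g=\cO_g(\rho^a)$.
This proves the first two assertions.
The third is Theorem \ref{thm:spherical}.

Under (AK), we have $J=\tilde J+\cO_g(\rho^a)=\widehat J+\cO_g(\varepsilon)$.
If $\bar g$ is a smooth metric on $\overline M$, then $C^{-1}\rho^{-1}\bar g\leqslant g\leqslant C\rho^{-2}\bar g$ in the collar.
Therefore $J-\widehat J=\cO_{\bar g}(\rho^{-1/2}\varepsilon)$, which tends to zero when $a>\frac12$.
This proves the fourth assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Approximate $J_0$ as in Subsection \ref{subsec:rough}.
By Proposition \ref{prop:criterion}, the family $A(r)=A[B_r]$ is almost flat.
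Over a collar, with $r=-\ln\rho$, put
\[
\omega=\e\,dr+e^{-r\ad\e}A(r),\qquad\text{so that}\qquad\Omega=e^{-r\ad\e}\big(F+dr\wedge\partial_rA\big).
\]
We use the frame $(\partial_r,\widehat Y_0,\dots,\widehat Y_{2n})$, and take all derivatives along it.
Its structure functions and the components of $\omega$ are bounded with all their derivatives.
The components $\omega_j(\widehat Y_i)$ with $j+w_i\geqslant1$ are $\cO(e^{-br})$ with all their derivatives, for some $b>0$.
The components of $\Omega$ are $\cO(e^{-ar})$ with all their derivatives, since the family is tame and almost flat.

It follows that $\vartheta=\widehat\vartheta+\cO(e^{-br})$, with $\widehat\vartheta$ built from the limits of $A_{-2}$ and $A_{-1}$ as in the proof of Theorem \ref{thm:regular}.
So for large $r$ the form $\omega$ defines $(g,J,N,D)$, with $g=\widehat g+\cO_g(\rho^b)$ and $J=\widehat J+\cO_g(\rho^b)$.
The torsion of $D$, and the difference between its curvature and $R^0$, are $\cO(e^{-ar})$ with all their $D$-derivatives.
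The tensor $D-\nabla$ is linear in the torsion, and $DJ=0$.
Hence $\nabla J$ and $R-R^0$ belong to $\cS_a$.

By \eqref{eq:dictionary}, $\nabla N-S^0\to0$, and $dr-g(N,\cdot)$ tends to zero together with its derivative.
So $\nabla^2r$ is positive definite on $\ker dr$ for large $r$.
Near infinity $J$ is homotopic to $\widehat J$, so by hypothesis it extends smoothly over the interior.
Extend $g$ as a Hermitian metric.
It is complete, and a large sublevel set of $r$ is essential.
The distance to this set is $r+\cO(1)$, because $dr$ and $\partial_r$ have norm $1+\cO(e^{-br})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Here $r=-\ln\rho$, and $\pi$ is the projection of the collar onto the boundary.
We call the curves $c_x(t)=(e^{-t},x)$ \emph{rays}.
Primes refer to the second compactification.

The speed of the rays and the norm of $dr$ are $1+\cO(e^{-br})$, and similarly for the primed objects.
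So each of $r$ and $r'$ is bounded by an affine function of the other.
After decreasing $b$, the function $u=r'-r$ satisfies
\begin{equation}\label{eq:monotone}
\dot u\leqslant Ce^{-bt}\ \text{ along the rays }c_x,\qquad\dot u\geqslant-Ce^{-bt}\ \text{ along the rays }c'_y .
\end{equation}
Hence $u$ is bounded, and it has a limit along each ray.

Let $v$ be the component of $\dot c_x$ tangent to the level sets of $r'$ in the second collar.
Then
\[
|v|^2=1-(1+\dot u)^2+\cO(e^{-bt})\leqslant-2\dot u+\cO(e^{-bt}),
\]
so $v$ is bounded and square integrable.
Place the curve $\pi'\circ c_x|_{[t,\infty)}$ in the level set of $r'$ through $c_x(t)$.
By \eqref{eq:model}, its length is at most
\begin{equation}\label{eq:length}
C\int_t^\infty e^{(t-s)/2}|v(s)|\,ds .
\end{equation}
This is bounded uniformly in $x$ and $t$, so the length for a fixed metric on the boundary is $\cO(e^{-t/2})$.
Thus $\pi'(c_x(t))$ converges uniformly to a point $\Psi(x)$, and the identity extends continuously.
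By symmetry, the extension is a homeomorphism.

For each $x$, the quantity \eqref{eq:length} tends to zero, so $c_x$ is asymptotic to $c'_{\Psi(x)}$.
Since $du$ is bounded, $u$ has the same limit along these two rays.
By \eqref{eq:monotone}, the first limit is an upper bound for $\limsup u$ at $x$, and the second is a lower bound for $\liminf u$.
Hence $u$ extends continuously to the boundary.

Let $\tau$ be a Lipschitz curve tangent to $\ker\eta$, and put $\tau_t=\pi'(e^{-t},\tau)$.
Comparing the two expansions of $g$ gives
\[
e^{t+2u}\eta'(\dot\tau_t)^2+e^{u}\gamma'(\dot\tau_t,\dot\tau_t)\leqslant(1+o(1))\,\gamma(\dot\tau,\dot\tau).
\]
The curves $\tau_t$ are therefore uniformly Lipschitz.
Their limit $\Psi\circ\tau$ is tangent to $\ker\eta'$, and its speed is at most $e^{-u/2}$ times that of $\tau$.
The same argument for $\Psi^{-1}$ gives equality.

If both structures are smooth, $\Psi$ is thus a $1$-quasiconformal map between smooth contact sub-Riemannian manifolds.
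Such a map is a smooth conformal diffeomorphism by \cite{CCLO}.
It preserves $d\eta|_H$ and $\gamma|_H$ up to scale, hence $J_0$ up to sign.
\end{proof}

\begin{remark}\label{rem:AK}
The condition (ALCH) does not control $J$ pointwise, which explains the extra hypothesis in the fourth assertion.
Take normal coordinates $x$ at a point $p$ of the complex hyperbolic space $(g^0,J^0)$.
Choose a smooth path $\mathbf j(s)$ of orthogonal complex structures on the tangent space at $p$, equal to $J^0_p$ for $s\leqslant0$ and constant for $s\geqslant1$, with $\mathbf j(1)\nabla r\perp J^0\nabla r$.
With $s=\epsilon\ln(\epsilon/|x|)$, set
\[
g_{ij}=g^0_{ij}-\tfrac13\big(R^0(g^0_p,\mathbf j(s))-R^0(g^0_p,\mathbf j(0))\big)_{ikjl}\,x^kx^l,
\]
and let $J$ be the $g$-orthogonal complex structure nearest to $J^0+\mathbf j(s)-\mathbf j(0)$.
The modification is supported in $\{|x|\leqslant\epsilon\}$.
Since $|x|^k|\partial^ks|=\cO(\epsilon)$ for $k\geqslant1$, we have $g-g^0=\cO(\epsilon)$ in $\mathcal C^1$ and $R-R^0(g,J)=\cO(\epsilon)$.
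Do this at a sequence of points tending to infinity, with $\epsilon$ tending to zero fast enough.
The result has an essential subset and satisfies (ALCH) of every order, and the closed ball is a compactification of it.
But $J$ is unbounded for the Euclidean metric of the ball.
\end{remark}

\begin{remark}
The essential subset cannot be dispensed with.
A non-compact complex hyperbolic manifold of finite volume has $R=R^0$, whereas a metric satisfying \eqref{eq:expansion} has infinite volume.
\end{remark}

\end{document}
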